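\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newenvironment{poc}{\begin{proof}[Proof of Claim]}{\end{proof}}

\newcommand{\veps}{\varepsilon}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sd}{\bigtriangleup}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}

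\title{Set families with restricted distances:\\ thresholds for growing progressions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $f_D(n)$ be the largest size of a family of subsets of $[n]$ whose pairwise Hamming distances lie in $D$. Dong, Gao, Liu, Ouyang and Zhou found the asymptotics of $f_D(n)$ for each fixed homogeneous arithmetic progression $D$. We study how fast $D$ may grow with $n$ before their formula breaks down.

For intervals of any fixed length at least six there is a sharp threshold: for small $\veps>0$, the formula holds when $\max D\le(2-\veps)\sqrt n$ and fails when $\max D\sim(2+\veps)\sqrt n$. If $\max D=o(\sqrt n)$, its upper bound holds for intervals of unbounded length too. For general homogeneous progressions of fixed length, we prove the formula for $\max D=o(n^{1/3})$, whether $D$ grows by translation or by dilation. In both settings this range is best possible.
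\end{abstract}

\section{Introduction}

A family $\cF\subseteq 2^{[n]}$ is a \emph{$D$-distance family} if $|A\sd B|\in D$ for all distinct $A,B\in\cF$. We write $f_D(n)$ for the largest size of such a family. Kleitman \cite{Kle} determined $f_D(n)$ for every initial interval $D$. Huang, Klurman and Pohoata \cite{HKP} considered other intervals and conjectured that
\begin{equation}\label{eq:HKP}
f_{\{2s+1,\dots,2t\}}(n)=\bigl(1+o(1)\bigr)\binom{n}{t-s}\Big/\binom ts .
\end{equation}

Dong, Gao, Liu, Ouyang and Zhou \cite{DGLOZ} proved this in a more general form. Throughout, $D=\{sd,(s+1)d,\dots,td\}$ is a homogeneous arithmetic progression with $1\le s\le t$, and $E$ is its set of even terms. We assume $E\neq\varnothing$, since otherwise $f_D(n)\le 2$. Put
\[
r=|E|,\qquad k=\frac{\max E}{2},\qquad \Pi=\prod_{\ell\in E}\frac{2n}{\ell},\qquad
c_D=\begin{cases}2&\text{if $dst$ is odd},\\ 1&\text{otherwise}.\end{cases}
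\]

\begin{theorem}[{\cite[Theorem 1.1]{DGLOZ}}]\label{thm:old}
If $D$ is fixed and $n\to\infty$, then
\begin{equation}\label{eq:star}
f_D(n)=\bigl(c_D+o(1)\bigr)\Pi. \tag{$\star$}
\end{equation}
\end{theorem}

The proof in \cite{DGLOZ} sums over all subsets of a set of size $\max D$ and applies the Deza--Erd\H{o}s--Frankl theorem \cite{DEF}, so it needs $n$ to be exponential in $k$. The closest other results also keep $D$ fixed. Landjev and Vorob'ev \cite{LV} related the case $D=\{2k-2,2k\}$ to packings of pairs. Zhu and Tian \cite{ZT} obtained the error term $O(n^{r-1})$ for $d=2$ over every alphabet, and Zhao and Ge \cite{ZG} gave a spectral bound for any fixed set of even distances.

Kleitman's theorem, in contrast, allows the distances to grow with $n$. In this paper we let $D=D(n)$ and look for the range in which \eqref{eq:star} is true.

\subsection{A sharp threshold for intervals}

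We begin with $d\in\{1,2\}$, that is, with intervals of integers or of even integers.

\begin{theorem}\label{thm:small}
Let $d\in\{1,2\}$, $r=r(n)\ge2$ and $k=o(\sqrt n)$. Then $f_D(n)\le(c_D+o(1))\Pi$. If also $r=O(k^{2/5})$, then \eqref{eq:star} holds.
\end{theorem}

For fixed $r\ge 3$ we locate the point at which the formula first fails.

\begin{theorem}\label{thm:sharp}
Let $d\in\{1,2\}$, let $r\ge2$ be fixed, and suppose $k^2/n\to\mu\in(0,\infty)$.
\begin{enumerate}[label=(\roman*)]
\item If $\mu<1$, then \eqref{eq:star} holds. In the single case $D=\{2k-2,2k-1,2k,2k+1\}$ we require $\mu\le1/2$ here.
\item If $\mu>1$ and $r\ge3$, then $f_D(n)=o(\Pi)$ for $r\ne4$, and $f_D(n)\le(\mu^4/8+o(1))c_D\Pi$ for $r=4$.
\end{enumerate}
\end{theorem}

In particular, for fixed $t-s\ge3$ and small $\veps>0$, formula \eqref{eq:HKP} holds for all $t\le(1-\veps)\sqrt n$ and fails for $t\sim(1+\veps)\sqrt n$. For packings, which are the $k$-uniform $E$-distance families, the role of $\sqrt n$ is known from the work of Johnson \cite{Joh} and Kuzjurin \cite{Kuz}. What we add is that no other family is asymptotically larger, all the way up to this point.

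\subsection{General common differences}

For general $d$ the correct exponent is $1/3$.

\begin{theorem}\label{thm:cube}
Let $r\ge1$ be fixed and $k=o(n^{1/3})$. If $d$ is bounded or $t$ is bounded, then \eqref{eq:star} holds.
\end{theorem}

This contains Theorem~\ref{thm:old}. Under neither hypothesis can $o(n^{1/3})$ be replaced by $O(n^{1/3})$.

\begin{proposition}\label{prop:fail}
Let $K>1$. In each of the following classes there are progressions with $k=\Theta(n^{1/3})$ and $f_D(n)\ge K\Pi$ for all large $n$:
\begin{enumerate}[label=(\alph*)]
\item $d$ is even, and $s\le t$ are any prescribed constants;
\item $d=4$ and $r=2$.
\end{enumerate}
\end{proposition}

Taking $s=t=1$ in (a) shows that Theorem~\ref{thm:small} needs $r\ge2$. Part (b) shows that it does not extend to $d=4$.

As in \cite{DGLOZ}, we turn distances into intersections by finding a center for the family. We obtain the center from the mean of the family, which avoids exponential losses. Theorem~\ref{thm:small} then follows from a weighted Johnson-type recursion. At the scale $k\asymp\sqrt n$, large intersecting families such as projective planes appear, and we control them through the factorial moments of a random intersection. Theorem~\ref{thm:cube} uses a covering argument when $t$ is bounded, and an eigenvalue recursion for Hadamard products when $d$ is bounded.

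\paragraph{Notation.} Sets are identified with their indicator vectors, and $\|\cdot\|$ is the Euclidean norm. A \emph{translate} of $\cF$ is a family $\{A\sd C:A\in\cF\}$. The \emph{frequency vector} of a family is the average of its members. We write $(x)_j=x(x-1)\cdots(x-j+1)$. Asymptotic statements concern sequences indexed by $n$, and we pass to subsequences freely. Finally, put $g=d/2$ for even $d$, put $g=d$ for odd $d$, and let $u=k/g$. Thus $E=2g\cdot\{u-r+1,\dots,u\}$.

\paragraph{Paper organization.} Section~\ref{sec:lower} contains all the constructions. The upper bounds in Theorems~\ref{thm:small}, \ref{thm:sharp} and \ref{thm:cube} occupy Sections~\ref{sec:small}, \ref{sec:sharp} and \ref{sec:cube}. Section~\ref{sec:remarks} lists the cases left open.

\section{Proof of the lower bounds}\label{sec:lower}

We follow the scheme of \cite[Section 2]{DGLOZ}, with Reed--Solomon codes in place of the nibble.

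\begin{proof}[Proof of the lower bounds in Theorems~\ref{thm:small}, \ref{thm:sharp}(i) and \ref{thm:cube}]
Let $m=\lfloor n/g\rfloor$, which tends to infinity. Replacing each element by $g$ copies gives $f_D(n)\ge f_{D/g}(m)$. If $u$ is bounded, then $D/g$ takes finitely many values and Theorem~\ref{thm:old} finishes the proof.

Suppose $u\to\infty$, and put $y=(m-1)/u$. In all cases $r=O(u^{2/5})$ and $y\ge(1+\veps)u$ for some fixed $\veps>0$. By \cite{BHP} there is a prime $q\in[y-y^{0.525},y]$. Then $q\ge u$ and
\[
q^r=(1+o(1))(n/k)^r=(1+o(1))\Pi .
\]
Fix $U\subseteq\F_q$ with $|U|=u$. The graphs over $U$ of the polynomials of degree less than $r$ are $q^r$ subsets of $U\times\F_q$. They have size $u$ and meet pairwise in at most $r-1$ points, so their distances lie in $E/g$.

If $dst$ is odd, then $D/g=\{2(u-r)+1,\dots,2u+1\}$. In this case we also take the graphs of the $q^r$ monic polynomials of degree $r$, and add one common new element to each of them. A new set meets an old one in at most $r$ points, so all distances lie in $D/g$. At most $uq+1\le m$ elements are used.
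\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fail}]
Let $q$ be a power of $2$ with $2Kn\le q^3<16Kn$.

For (a), take a Reed--Solomon code of length $t$ and dimension $r=t-s+1$ over $\F_{q^2}$. Encode the symbols by distinct lines of a projective plane of order $q$, with a separate plane for each position. This uses $t(q^2+q+1)\le n$ elements, and the distances lie in $D=2q\cdot\{s,\dots,t\}$. The size is $q^{2r}\ge K(n/q)^r\ge K\Pi$.

For (b), we use the hyperoval code (see \cite{CK}). Associate with $(a,b,c)\in\F_q^3$ the word consisting of $a$, $b$ and all values $ax^2+bx+c$ for $x\in\F_q$. Since $q$ is even, each nonzero word has $0$ or $2$ zero entries. The graphs of these words are $q^3$ sets of size $q+2$ on $q(q+2)$ elements, with distances in $D=\{2q,2q+4\}$. Disjoint copies together still form a $D$-distance family. Hence $f_D(n)\ge(1-o(1))nq$, whereas $\Pi\le n^2/q^2$.
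\end{proof}

\section{Proof of the upper bound in Theorem~\ref{thm:small}}\label{sec:small}

\subsection{From distance families to uniform families}\label{sec:reduce}

This subsection applies to all $d$. If $dst$ is odd, splitting a family by the parity of its members' sizes gives $f_D(n)\le2f_E(n)$. If $d$ is odd and $t$ is even, adding $d$ common new elements to all members of odd size gives $f_D(n)\le f_E(n+d)$. In all our upper bounds we may therefore assume that
\[
D=E,\qquad\text{or}\qquad D=E\cup(E+g)\text{ with $g$ odd}.
\]
In both cases $c_D=1$.

\begin{lemma}\label{lem:merge}
Let $k=o(\sqrt n)$, and suppose the following.
\begin{enumerate}[label=(\Alph*)]
\item In a $k$-uniform $E$-distance family, each element lies in at most $(1+o(1))\Pi k/n$ members.
\item Each $E$-distance family has a translate in which all but $o(\Pi)$ members have size $k$.
\end{enumerate}
Then $f_D(n)\le(1+o(1))\Pi$.
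\end{lemma}

\begin{proof}
By (A) and double counting, a $k$-uniform $E$-distance family has at most $(1+o(1))\Pi$ members. Let $\cF$ be a $D$-distance family. By (B), after $o(\Pi)$ deletions its two parity classes are $\{C_i\sd P:P\in\cP_i\}$ for $i=0,1$, with $\cP_i$ being $k$-uniform. We may assume that both have size $\Omega(\Pi)$. Then $U=C_0\sd C_1$ has odd size, and $|U|\le 2k+\max D\le5k$.

By (A), a set of size $O(k)$ meets only $o(\Pi)$ members of $\cP_i$. So we may delete the members that meet $U$, and still find disjoint $P_0\in\cP_0$ and $P_1\in\cP_1$. Then $|U|+2k\in D$, which forces $|U|=g$. Consequently $|P\sd Q|\in E$ for all $P\in\cP_0$ and $Q\in\cP_1$. Thus $\cP_0$ and $\cP_1$ are disjoint, and their union is a $k$-uniform $E$-distance family.
\end{proof}

\begin{lemma}\label{lem:variance}
Let $A,B$ be independent uniform members of a family with frequency vector $p\in[0,1/2]^n$, and let $Y=k-|A\sd B|/2$. Then
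\[
\Ex\|A-p\|^2=\sum_ip_i(1-p_i)=k-\Ex Y\qquad\text{and}\qquad\|p\|^2\le4\,\Ex Y^2 .
\]
\end{lemma}

\begin{proof}
The identities follow by summing over coordinates. Let $G=\ip{A-p}{B-p}$. Then $Y-G$ is a function of $A$ plus a function of $B$, while $G$ has mean zero given either $A$ or $B$. Hence
\[
\Ex Y^2\ge\Ex G^2=\sum_{i,j}\operatorname{Cov}(A_i,A_j)^2\ge\sum_ip_i^2(1-p_i)^2\ge\|p\|^2/4.\qedhere
\]
\end{proof}

\subsection{Counting around a fractional center}

Now let $g=1$, $r\ge2$ and $k=o(\sqrt n)$. Put $\sigma=k-r+1$, $\Lambda=n/k$ and $\delta=1/(100r)$. Note that $\Pi\ge\Lambda^r$. Call a family \emph{separated} if its distances are at least $2\sigma$. We recall two classical bounds.

In a separated $w$-uniform family with $w\ge\sigma$, each $(w-\sigma+1)$-set lies in at most one member. So the family has at most $\prod_{i=\sigma}^w(n/i)$ members (the Johnson bound). Applied to the members through a given element, this proves (A). Also, at most one member of a separated family has size below $\sigma$. Hence, for integers $0\le m\le r$,
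\begin{equation}\label{eq:johnson}
\text{a separated family of sets of size at most $k-m$ has at most $2\Pi\Lambda^{-m}$ members.}
\end{equation}
Next, suppose $N$ separated sets lie in a Euclidean ball of squared radius $\sigma-\eta$, where $\eta>0$. Averaging their distances gives $\sigma(1-1/N)\le\sigma-\eta$, so $N\le\sigma/\eta$ (the Plotkin bound).

\begin{lemma}\label{lem:center}
Every $E$-distance family has a translate $\cF$ with the following property. There is $v\in[0,1/2]^n$ with $\|v\|_1\le4k$ such that $\|A-v\|^2\le k-\delta$ for all but at most $10^4k^2$ of the members $A\in\cF$ with $|A|>k$.
\end{lemma}

\begin{proof}
Let $K=10^4k^2$. We may assume that the family has more than $K$ members. Choose a subfamily $\cG$ of size $K$ with the largest sum of distances, and translate so that its frequency vector $p$ lies in $[0,1/2]^n$. Apply Lemma~\ref{lem:variance} to $\cG$. Since $0\le Y\le r$ for distinct sets, we get $\|p\|_1\le2k$ and $\|p\|^2/4\le r\,\Ex Y+10^{-4}$.

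Let $A\in\cF\setminus\cG$. Exchanging a member $B\in\cG$ for $A$ does not increase the sum of distances, so $\|A-p\|^2\le\|B-p\|^2+2k/K$. Averaging over $B$ gives
\[
\|A-p\|^2\le k-\Ex Y+2\cdot10^{-4}/r .
\]
If $\|p\|^2\ge1/16$, then $r\,\Ex Y\ge1/64-10^{-4}$ and $v=p$ works. Otherwise take $v=2p$. For $|A|\ge k+1$ we then have
\[
\|A-2p\|^2=2\|A-p\|^2-|A|+2\|p\|^2\le k-1/2.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:count}
Let $v\in[0,1/2]^n$ with $\|v\|_1\le4k$. A separated family whose members satisfy $|A|>k$ and $\|A-v\|^2\le k-\delta$ has size $o(\Pi)$.
\end{lemma}

\begin{proof}
Put $\ell=\min\{r,\log n\}$, $\tau=1/(400\ell^2)$ and $H=\{i:v_i\ge\tau\}$. Define $\beta$ by $e^\beta=(2/\tau^2)^4=O(\ell^{16})$. For $i\in H$,
\[
e^{-\beta v_i^2}+e^{-\beta(1-v_i)^2}\le e^{-\tau^2}+\tau^2/2\le1 .
\]
Read the coordinates $A_i$ with $i\in H$ in a fixed order, adding up the weights $(A_i-v_i)^2$. Stop when the total $W$ reaches $r-1$ or when $H$ is exhausted. This defines a binary tree whose leaves satisfy $W<r$. By the last display, $\sum_{\text{leaves}}e^{-\beta W}\le1$.

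Fix a leaf of weight $W$, and let $\cL$ consist of the members that reach it. Let $j^*\ge0$ be the least integer with $W+j^*(1-2\tau)\ge r-1-\delta/2$. Let $N_j$ be the largest number of members of $\cL$ containing a common $j$-set $S\subseteq[n]\setminus H$. After removing $S$ and the coordinates read, these members lie in a ball of squared radius $k-\delta-W-j(1-2\tau)$. The Plotkin bound gives $N_{j^*}\le200rk$.

Let $j<j^*$. Then all of $H$ has been read. For $S\subseteq A\in\cL$ put $A'=A\setminus(H\cup S)$, so that $|A'|-2\ip{A'}{v}\le k-W-j(1-2\tau)$. If $\ip{A'}v\le1/50$, then $|A'|\le k-m_j$, where
\[
m_j=\lceil W+j(1-2\tau)-1/25\rceil\in[0,r-1].
\]
Such members are counted by \eqref{eq:johnson}. The others number at most $50\|v\|_1N_{j+1}$. Thus $N_j\le2\Pi\Lambda^{-m_j}+200kN_{j+1}$, and
\begin{equation}\label{eq:leaf}
|\cL|\le2\Pi\sum_{j<j^*}(200k)^j\Lambda^{-m_j}+r(200k)^{j^*+1}.
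\end{equation}

We claim that, for an absolute constant $C$ and all $j<j^*$,
\begin{equation}\label{eq:terms}
\Lambda^{-m_j}\le\begin{cases}(C/\Lambda)^j&\text{always},\\ (C/\Lambda)^j\Lambda^{-W/2}&\text{if }W\ge1/4,\end{cases}
\qquad r(200k)^{j^*+1}\le C^rn^{(r-\lfloor W\rfloor)/2}.
\end{equation}
We may assume $200k\le\sqrt n$. If $r\le\log n$, then $2\tau r=\delta/2$. Hence $j^*\le r-1-\lfloor W\rfloor$ and $m_j\ge j+\lceil W-1/8\rceil$, which give \eqref{eq:terms}. Suppose $r>\log n$, so that $n^\tau\le e$ and $n\le e^r$. Either $m_j\ge j$ or $2\tau j\ge1/25$, so $m_j\ge j-4\tau j$. If $W\ge1/4$, then $m_j\ge j-2\tau j+W/2$. Finally, $j^*\le r-\lfloor W\rfloor+4\tau r$. Again \eqref{eq:terms} follows.

Since $e^{\beta W}\le O(r^{16})n^{\lfloor W\rfloor/2}$ and $\sqrt n=o(\Lambda)$, the last term of \eqref{eq:leaf} is $o(\Pi)e^{-\beta W}$. If $W\ge1/4$, the first term is at most $4\Pi\Lambda^{-W/2}$. This is also $o(\Pi)e^{-\beta W}$, because $e^\beta=o(\sqrt\Lambda)$. Both estimates are uniform over the leaves, so these terms sum to $o(\Pi)$.

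At most one leaf has $W<1/4$, and its members avoid $H$. For this leaf the summand $j=0$ can be omitted from \eqref{eq:leaf}, since then $|A'|=|A|>k$. The other summands contribute $O(\Pi k/\Lambda)=o(\Pi)$.
\end{proof}

Since $r\ge2$, we have $k^2=o(\Pi)$. So Lemmas~\ref{lem:center} and \ref{lem:count}, together with \eqref{eq:johnson} for $m=1$, prove (B). Theorem~\ref{thm:small} now follows from Lemma~\ref{lem:merge}.

\section{Proof of the upper bounds in Theorem~\ref{thm:sharp}}\label{sec:sharp}

\subsection{Flat families}

Here $k\to\infty$. A family is \emph{flat} if it is $w$-uniform with $w=k+O(1)$, it has $\Omega(k^2)$ members, distinct members meet in $O(1)$ elements, and its frequency vector satisfies $\|p\|_\infty\to0$. It follows that $\ip Pp=O(1)$ for all members $P$. A subfamily containing a positive proportion of a flat family is flat. The next lemma is in the spirit of spread approximations \cite{KZ}.

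\begin{lemma}\label{lem:decomp}
Let $\cF$ have $\Omega(k^2)$ members, with all distances equal to $2k+O(1)$, and fix $\veps\in(0,1)$. After translating, relabeling and passing to a subsequence, there are a fixed $h$, finitely many distinct fixed pairs $(K_a,\lambda_a)\in2^{[h]}\times\mathbb Z$, and flat $(k+\lambda_a)$-uniform families $\cP_a$ on $[n]\setminus[h]$ such that
\[
K_a\cup P\in\cF\ \text{ for all }P\in\cP_a,\qquad|\cP_a|=\Omega(|\cF|),\qquad\sum_a|\cP_a|\ge(1-\veps)|\cF|.
\]
\end{lemma}

\begin{proof}
Translate so that the frequency vector $p$ lies in $[0,1/2]^n$. Lemma~\ref{lem:variance} gives $\|p\|^2=O(1)$. The average distance from $A\in\cF$ to the family is $|A|+\|p\|_1-2\ip Ap=2k+O(1)$. Averaging over $A$ shows that $\|p\|_1=k+O(1)$, so $|A|=k+2\ip Ap+O(1)$. By Markov's inequality, after deleting at most $\veps|\cF|/4$ members, all sizes are $k+O(1)$. All intersections of distinct members are then at most a constant $R$.

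Let $p_i'|\cF|$ be the number of remaining members containing $i$, labeled so that $p_1'\ge p_2'\ge\cdots$. Then $p_i'=O(i^{-1/2})$. Pass to a subsequence on which each $p_i'$ has a limit $\rho_i$. For fixed $h$, at most $\binom h{R+1}$ members have more than $R$ elements in $[h]$. Hence $\sum_i\rho_i\le R$.

Fix $h$ with $\sum_{i>h}\rho_i<\veps/4$, and let $h'\to\infty$ so slowly that $\sum_{h<i\le h'}p_i'<\veps/4$. Delete the members meeting $(h,h']$. Every element outside $[h]$ now lies in $o(|\cF|)$ members. Classify the members by their size and their trace on $[h]$. Pass to a subsequence on which the proportion of each class converges, and discard the classes with limit $0$.
\end{proof}

Consider finitely many disjoint flat families $\cP_a$, with frequency vectors $p_a$, such that distinct members of their union meet in $O(1)$ elements. Let $N$ be the size of the union, and let $P,Q$ be independent uniform members of it. Along a subsequence, let
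\[
\pi_a=\lim|\cP_a|/N,\qquad x_{ab}=\lim\ip{p_a}{p_b},
\]
and let $X$ be the limit in distribution of $|P\cap Q|$. It is a bounded random variable. The following is an asymptotic analogue of Delsarte's inequalities \cite{Del}.

\begin{lemma}\label{lem:moment}
For each fixed $j\ge1$, we have $k^j/N+\Ex(X)_j\ge\sum_{a,b}\pi_a\pi_bx_{ab}^j-o(1)$.
\end{lemma}

\begin{proof}
Let $p_a^{(j)}\in\R^{[n]^j}$ record the probability that $i_1,\dots,i_j$ are distinct and all lie in a random member of $\cP_a$. For $P\in\cP_a$, the tuples in $P^j$ with a repeated entry have total $p_b^{\otimes j}$-weight at most $\binom j2\|p_b\|_\infty\ip P{p_b}^{j-1}=o(1)$. So, by convexity,
\begin{equation}\label{eq:tensor}
\ip{p_a^{(j)}}{p_b^{\otimes j}}=\Ex_{P\in\cP_a}\ip P{p_b}^j-o(1)\ge x_{ab}^j-o(1).
\end{equation}
Put $U=\sum_a\frac{|\cP_a|}Np_a^{(j)}$ and $V=\sum_a\pi_ap_a^{\otimes j}$. Then
\[
\Ex(|P\cap Q|)_j=\|U\|^2\ge2\ip UV-\|V\|^2\ge\sum_{a,b}\pi_a\pi_bx_{ab}^j-o(1).
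\]
The event $P=Q$ contributes $(1+o(1))k^j/N$ to the left side, and its complement contributes $\Ex(X)_j+o(1)$.
\end{proof}

\begin{lemma}\label{lem:degree}
Fix integers $0\le\ell\le R$ and $\eta>0$. Let $\cP$ be flat, with intersections at most $R$ and $\|p\|^2\ge\ell+\eta$. Then $\cP$ has a subfamily of size $\Omega(|\cP|)$ in which every $i$-set, for $0\le i\le R-\ell$, lies in $O\bigl(k(n/k)^{R-\ell-i}\bigr)$ members.
\end{lemma}

\begin{proof}
Fix $\theta\in(0,1)$ with $\theta^2(\ell+\eta)>\ell+\eta/2$, and keep the members with $\ip Pp\ge\theta\|p\|^2$. These are a positive proportion, since $\ip Pp$ is bounded and has mean $\|p\|^2$. Suppose $m$ of them contain a given $(R-\ell)$-set $S$, and let $z$ be the sum of the corresponding vectors $P\setminus S$. By flatness, $\ip zp\ge m(\theta\|p\|^2-o(1))$. The Cauchy--Schwarz inequality gives
\[
m^2(\ell+\eta/2)\le\|z\|^2\le mw+m^2\ell ,
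\]
so $m=O(k)$. The bounds for smaller $i$ follow by double counting.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:sharp}}

Now $g=1$, $n/k=\Theta(k)$ and $\Pi=(1+o(1))(k/\mu)^r$. Let $\cF$ be a $D$-distance family with $\Omega(\Pi)$ members. Apply Lemma~\ref{lem:decomp}, and put $N=\sum_a|\cP_a|$. Since $\veps$ is arbitrary, it suffices to bound $N$. Define
\[
\lambda_{ab}=\bigl\lfloor(\lambda_a+\lambda_b+|K_a\sd K_b|)/2\bigr\rfloor .
\]
Recall that $D=E$ or $D=E\cup(E+1)$. So, if $P\in\cP_a$ and $Q\in\cP_b$ come from distinct members of $\cF$, then
\[
\lambda_{ab}\le|P\cap Q|\le\lambda_{ab}+r-1 .
\]
In particular the $\cP_a$ are disjoint and Lemma~\ref{lem:moment} applies. Every $\lambda_a$ is nonnegative, as otherwise $|\cP_a|\le\binom n{r-1}/\binom{k+\lambda_a}{r-1}=O(k^{r-1})$. Also, a vector with coordinate sum $k+O(1)$ has squared norm at least $\mu-o(1)$. Hence
\begin{equation}\label{eq:mu}
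x_{aa}\ge\mu\qquad\text{and}\qquad\sum_{a,b}\pi_a\pi_bx_{ab}\ge\mu .
\end{equation}

\noindent\textbf{Case 1.} $r=2$.

\smallskip
Write $x_{ab}=\lambda_{ab}+\beta_{ab}$. A random variable on $\{\lambda_{ab},\lambda_{ab}+1\}$ with mean $x_{ab}$ has second factorial moment $x_{ab}^2-\lambda_{ab}-\beta_{ab}^2$. So Lemma~\ref{lem:moment} gives
\[
k^2/N\ge\sum_{a,b}\pi_a\pi_b(\lambda_{ab}+\beta_{ab}^2)-o(1),
\]
and we need this sum to be at least $\mu^2$.

Suppose $D=E$ and $\mu<1$. Then $\lambda_a+\lambda_b+|K_a\sd K_b|$ is even, and it is positive for $a\neq b$. So either $\lambda_{ab}\ge1$, or $a=b$ and $\beta_{ab}=x_{aa}\ge\mu$. In both situations $\lambda_{ab}+\beta_{ab}^2\ge\mu^2$. If instead $D=E\cup(E+1)$ and $\mu\le1/2$, then $\lambda_{ab}+\beta_{ab}^2\ge2\mu x_{ab}-\mu^2$, and we finish by \eqref{eq:mu}.

\smallskip
\noindent\textbf{Case 2.} $r\ge3$.

\smallskip
Take any subfamily of $\cP_a$ of size $\Omega(N)$. Write $\lambda=\lambda_a$, let $X$ be the limiting intersection size of this subfamily, and let $M_j=\Ex(X)_j$. Then
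\begin{equation}\label{eq:M}
M_j\ge M_1^j\quad(j\le r-1),\qquad\mu\le M_1\le\lambda+1,\qquad M_1>\lambda .
\end{equation}
The first inequality is Lemma~\ref{lem:moment}. For $j=2$ it says that $\Var X\ge\Ex X$. Since $M_1\ge\mu>0$, the variable $X$ is not constant, and so $M_1>\lambda$. If $M_1>\lambda+1$, then Lemma~\ref{lem:degree} with $\ell=\lambda+1$ and $i=0$ would give $N=O(k^{r-1})$.

\begin{claim}\label{cl:growth}
Each $\cP_a$ has a subfamily $\cQ_a$ of size $\Omega(N)$ for which $M_{j+1}\le(\lambda+1)M_j$ whenever $1\le j\le r-2$.
\end{claim}

\begin{poc}
Lemma~\ref{lem:degree} with $\ell=\lambda$ gives $\cQ_a$ in which each set $S$ with $|S|\le r-1$ lies in $\deg S=O(k^{r-|S|})$ members. Let $p^S$ be the frequency vector of the link $\{P\setminus S:S\subseteq P\in\cQ_a\}$. Summing over the $j$-sets of positive degree, we have
\[
M_j=\lim j!\sum_S\frac{(\deg S)^2}{|\cQ_a|^2},\qquad M_{j+1}=\lim j!\sum_S\frac{(\deg S)^2}{|\cQ_a|^2}\|p^S\|^2 .
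\]
Fix $\tau>0$. A link with $\deg S\ge\tau k^{r-j}$ is flat and has intersections at most $\lambda+r-1-j$. For large $n$, all such links satisfy $\|p^S\|^2\le\lambda+1+\tau$. Otherwise Lemma~\ref{lem:degree}, applied to a sequence of exceptions with $\ell=\lambda+1$, would give $\deg S=O(k^{r-j-1})$.

For the other links use $\|p^S\|^2=O(1+k/\deg S)$ and $\sum_S\deg S=O(k^j|\cQ_a|)$. They contribute $O\bigl((\tau k^{r-j}+k)k^j/N\bigr)=O(\tau)+o(1)$ to the second sum. Let $\tau\to0$.
\end{poc}

We shall use the following fact about a random variable $Z\in[\lambda,\lambda+3]$ with $\lambda\ge1$:
\begin{equation}\label{eq:fact}
\Var Z\ge\Ex Z\quad\Longrightarrow\quad\lambda=1,\quad\Pr(Z=1)=\tfrac23,\quad\Pr(Z=4)=\tfrac13 .
\end{equation}
Indeed, for $\delta=\Ex Z-\lambda$ we have $\lambda+\delta\le\Var Z\le\delta(3-\delta)$. Hence $(1-\delta)^2\le1-\lambda$, and equality holds throughout. The first four factorial moments of the distribution in \eqref{eq:fact} are $2,4,8,8$.

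\begin{claim}\label{cl:lambda}
We have $\lambda_a=0$, unless $r=4$ and $\lambda_a=1$.
\end{claim}

\begin{poc}
Suppose $\lambda=\lambda_a\ge1$. For $r\le4$ the claim follows from \eqref{eq:fact}. For $r\ge5$, work in $\cQ_a$ and put $Y=X-\lambda\ge0$, $\delta=\Ex Y\in(0,1]$ and $\nu=\Ex Y^2$. By \eqref{eq:M} and the Cauchy--Schwarz inequality,
\[
\nu\ge\lambda+\delta+\delta^2\ge(\lambda+2)\delta,\qquad\Ex Y^3\ge\nu^2/\delta\ge(\lambda+2)\nu .
\]
Claim~\ref{cl:growth} therefore gives
\begin{align*}
0\ge M_3-(\lambda+1)M_2&=\Ex Y^3+(2\lambda-4)\nu+(\lambda^2-7\lambda+3)\delta-3\lambda(\lambda-1)\\
&\ge(3\lambda-2)(\lambda+\delta+\delta^2)+(\lambda^2-7\lambda+3)\delta-3\lambda(\lambda-1)\\
&=\lambda(1-\delta)^2+(\lambda-1)^2\delta+2(\lambda-1)\delta^2 .
\end{align*}
Thus $\lambda=\delta=1$, and equality throughout yields $\nu=3$ and $\Ex Y^3=9$. Then $\Ex\,Y(Y-3)^2=0$, so $X$ has the distribution in \eqref{eq:fact}. But now $M_4=8<16=M_1^4$, contrary to \eqref{eq:M}.
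\end{poc}

\begin{claim}\label{cl:cross}
For all $a,b$ we have $\lambda_{ab}=\min\{\lambda_a,\lambda_b\}$.
\end{claim}

\begin{poc}
Say $\lambda_a\ge\lambda_b$. Since $\lambda_{ab}\ge\lambda_b$, we may assume $\lambda_{ab}\ge1$. Let $q_a,q_b$ be the frequency vectors of $\cQ_a,\cQ_b$. Let $Z\ge1$ be the limiting size of the intersection of a random member of $\cQ_a$ with one of $\cQ_b$, so that $\Ex Z=\lim\ip{q_a}{q_b}$.

The moments of $\cQ_a$ satisfy $M_2=M_1^2$. If $\lambda_a=1$, this is \eqref{eq:fact}. If $\lambda_a=0$, then \eqref{eq:M} gives $1\le\Ex Z\le\sqrt{M_1}\le1$. So $Z\equiv1$ and $M_1=1$, and then $M_2=1$ by Claim~\ref{cl:growth} and \eqref{eq:M}.

By \eqref{eq:tensor}, it follows that $\|q_a^{(2)}-q_a^{\otimes2}\|^2\le M_2-M_1^2+o(1)=o(1)$. Since $\|q_b^{(2)}\|$ is bounded, \eqref{eq:tensor} also gives
\[
\Ex(Z)_2=\lim\ip{q_a^{(2)}}{q_b^{(2)}}=\lim\ip{q_a^{\otimes2}}{q_b^{(2)}}\ge(\Ex Z)^2 ,
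\]
that is, $\Var Z\ge\Ex Z$. This excludes $Z\equiv1$. Hence $\lambda_a=1$ and $r=4$, and \eqref{eq:fact} yields $\lambda_{ab}=1$ and $\Ex Z=2$. As $\|q_a\|^2\to2$, we get $\lim\|q_b\|^2\ge2$. So $\lambda_b=1$ by \eqref{eq:M}.
\end{poc}

Let $\cA$ be the union of the $\cP_a$ with $\lambda_a=1$, and $\cB$ the union of those with $\lambda_a=0$. By Claim~\ref{cl:cross}, a member of $\cB$ meets every other member of $\cA\cup\cB$ in at most $r-1$ elements. So $|\cB|\le\binom nr/\binom kr\le\Pi$. Moreover, $\cB$ is empty if $\mu>1$, by \eqref{eq:M}. This proves both parts of the theorem when $\cA$ is empty, and in particular when $r\ne4$.

Suppose $\cA\ne\varnothing$, so $r=4$. Then $\cA$ is flat with intersections in $[1,4]$, and by Lemma~\ref{lem:moment} it has the distribution in \eqref{eq:fact}. Let $\alpha,\beta$ be the limiting proportions of $\cA,\cB$, and put $x=\lim\ip{p_\cA}{p_\cB}$ and $y=\lim\|p_\cB\|^2$. Terms containing $\beta$ are omitted if $\cB$ is empty. Lemma~\ref{lem:moment} with $j=4$ gives
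\[
k^4/N+8\alpha^2\ge16\alpha^2+2\alpha\beta x^4+\beta^2y^4-o(1).
\]
If $\mu>1$, then $\alpha=1$, so $N\le(1/8+o(1))k^4=(\mu^4/8+o(1))\Pi$. If $\mu<1$, consider the tangent line $L(z)=\mu^4+4\mu^3(z-\mu)\le z^4$. It is increasing and $L(2)\le8$. By \eqref{eq:mu},
\[
k^4/N+o(1)\ge L(2\alpha^2+2\alpha\beta x+\beta^2y)\ge L(\mu)=\mu^4 .
\]
Hence $N\le(1+o(1))\Pi$, and Theorem~\ref{thm:sharp} is proved.

\section{Proof of the upper bound in Theorem~\ref{thm:cube}}\label{sec:cube}

We keep the reductions of Section~\ref{sec:reduce} and use induction on $r$. For $E'=E\setminus\{2k\}$ we have
\begin{equation}\label{eq:IH}
f_{E'}(n)\le(1+o(1))\Pi k/n .
\end{equation}
This is trivial for $r=1$, and it is the induction hypothesis otherwise. Two $k$-sets with a common element are at distance less than $2k$. So \eqref{eq:IH} implies condition (A) of Lemma~\ref{lem:merge}.

\subsection{Bounded \texorpdfstring{$t$}{t}}

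\begin{theorem}[Deza \cite{Dez}]\label{thm:deza}
If a family has more than $m^2+m+2$ members and all its distances equal $2m$, then it has a translate consisting of pairwise disjoint $m$-sets.
\end{theorem}

We combine this with a Ramsey-type bound. The treatment of negative inner products below is familiar from work on equiangular lines, such as \cite{BDKS}.

\begin{lemma}\label{lem:ramsey}
Let $V$ be a finite nonempty Euclidean set with $\frac12\|x-y\|^2\in[u]$ for all distinct $x,y\in V$. Let $\omega_j\ge1$ be the largest size of a subset in which all these values equal $j$. Then $|V|=O_u(\omega_1\cdots\omega_u)$.
\end{lemma}

\begin{proof}
Let $B(\rho)$ be the largest number of points of $V$ in a closed ball of squared radius $\rho$, and put $\veps=1/(16u)$. Then $B(\veps)=1$. By Jung's theorem, a set of diameter $\Delta$ lies in a ball of radius $\Delta/\sqrt2$, so $B(u)=|V|$. It suffices to show, for each $j\in[u]$, that
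\[
B(j+\veps)=O_u\bigl(\omega_jB(j-\veps)\bigr)\qquad\text{and}\qquad B(j-\veps)=O_u\bigl(B(j-1+\veps)\bigr).
\]
Center a ball of squared radius $\rho$ at the origin, and let $z$ lie in it. Its points $x$ with $\ip xz\ge\eta>0$ lie in the ball with center $\eta z/\rho$ and squared radius $\rho-\eta^2/\rho$. Call this set the \emph{$\eta$-cap} of $z$.

First let $\rho=j+\veps$. Among the points of $V$ with $j-\veps<\|x\|^2\le\rho$, choose a maximal set $\cN$ with pairwise inner products below $1/2$. The $\frac12$-caps of its members cover these points, and each cap holds at most $B(j-\veps)$ points. For distinct $x,y\in\cN$, the product $\ip xy$ is within $\veps$ of the integer $j-\frac12\|x-y\|^2$. In particular it is at most $\veps$.

Join $x,y\in\cN$ if $\ip xy\le-1/2$. If $x$ has $m$ neighbors with sum $z$, then
\[
m^2/4\le\|x\|^2\|z\|^2\le2u(2um+\veps m^2),
\]
so $m\le32u^2$. In an independent set all values $\frac12\|x-y\|^2$ equal $j$. Hence $|\cN|\le(32u^2+1)\omega_j$, and the first estimate follows.

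Next let $j-1+\veps\le\rho\le j-\veps$ and $\eta=\veps/2$. Among the points of $V$ with $\rho-\eta<\|x\|^2\le\rho$, choose a maximal set $\cN$ with pairwise inner products below $\eta$. Distinct $x,y\in\cN$ satisfy $\frac12\|x-y\|^2>\rho-2\eta\ge j-1$. By integrality, $\ip xy\le\rho-j\le-\veps$. Expanding $\|\sum_{x\in\cN}x\|^2\ge0$ gives $|\cN|\le1+u/\veps$. Covering by $\eta$-caps, we obtain $B(\rho)\le(2+u/\veps)B(\rho-\eta^2/u)$. The second estimate follows after $O_u(1)$ iterations.
\end{proof}

Now let $t$ be bounded, so that $u$ is bounded and $\Pi=\Theta((n/g)^r)$. Apply Lemma~\ref{lem:ramsey} to an $E$-distance family $\cF$, scaled by $1/\sqrt g$. We have $\omega_j=1$ if $2gj\notin E$. Since $k^2=o(n/g)$, Theorem~\ref{thm:deza} gives $\omega_j\le n/g$ for all $j$. If $\omega_u\le5k^2$, then $|\cF|=O\bigl(k^2(n/g)^{r-1}\bigr)=o(\Pi)$.

Otherwise, by Theorem~\ref{thm:deza}, we may translate so that $\cF$ contains more than $5k^2$ pairwise disjoint $k$-sets. Each $A\in\cF$ has size at most $3k$, so it misses one of them, and therefore $|A|\le k$. The members with $|A|<k$ form an $E'$-distance family, which has size $o(\Pi)$ by \eqref{eq:IH}. This proves (B), and Lemma~\ref{lem:merge} completes the case of bounded $t$.

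\subsection{Bounded \texorpdfstring{$d$}{d}}

We may now assume $k\to\infty$. The idea of extracting a recursion for sums of large eigenvalues from a Hadamard product identity comes from Jin, Milojevi\'c, Tomon and Zhang \cite{JMTZ}, who used it for adjacency matrices. We apply it to an identity of degree $r$.

\begin{lemma}\label{lem:spectral}
A flat family with at most $r$ intersection sizes and $\|p\|^2=\Omega(1)$ has $O(k^{2r})$ members.
\end{lemma}

\begin{proof}
Let the family be $w$-uniform with $N$ members. Since $\ip Pp$ is bounded with mean $\Omega(1)$, there is a constant $c>0$ such that $\Omega(N)$ members satisfy $\ip Pp\ge c$. For each power of two $z$ with $1\le z\le2w/c$, put
\[
H_z=\{i:1/(2z)<p_i\le1/z\},\qquad\theta_z=\min\{z,w/z\}^{-\gamma},\qquad\text{where }\gamma=1/(10r).
\]
Then $|H_z|=O(z^2)$ and $\sum_z\theta_z=O(1)$. The elements with $p_i\le c/(2w)$ contribute at most $c/2$ to $\ip Pp$. So each of the members above has $\sum_z|P\cap H_z|/z\ge c/2$. Hence it satisfies $|P\cap H_z|\ge c'\theta_zz$ for some $z$, where $c'>0$ is a constant.

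Choose $z$ for which this holds for $N'=\Omega(\theta N)$ members, where $\theta=\theta_z$. Put $h=c'\theta z$ and $\rho=|H_z|$. Flatness forces $z\to\infty$, and so $h\ge c'z^{1-\gamma}\to\infty$.

Index matrices by these $N'$ members. Write $\circ$ for the entrywise product and $\preceq$ for the positive semidefinite order. By Schur's theorem, $\circ$ preserves positive semidefiniteness. Let
\[
G=\bigl(|P\cap Q|\bigr),\qquad V=\bigl(|P\cap Q\cap H_z|\bigr),\qquad Z=\sum_{j=0}^{r-1}G^{\circ j},
\]
where $G^{\circ0}$ is the all-ones matrix. Then $0\preceq V\preceq G$. The rank of $V$ is at most $\rho$, and its diagonal entries are at least $h$.

Let $F$ be a monic polynomial of degree $r$ with bounded nonnegative roots that include all the intersection sizes. Applying $F$ entrywise to $G$ gives $F(w)I$. So, for a constant $C\ge1$,
\[
Z\circ G\preceq CZ+w^rI .
\]
Let $T(m)$ be the sum of the $m$ largest eigenvalues of $Z$, or of all of them if $m\ge N'$. Let $Z_m$ be the corresponding part of its spectral decomposition. Then $0\preceq Z_m\circ V\preceq Z\circ G$. The matrix $Z_m\circ V$ has rank at most $m\rho$ and trace at least $hT(m)$. By monotonicity of eigenvalues,
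\begin{equation}\label{eq:rec}
hT(m)\le CT(m\rho)+w^rm\rho .
\end{equation}
Also $T(1)\ge N'$, and $T(m)\le\tr Z\le rw^{r-1}N'$ for all $m$.

Put $b=h/(2C)$, and let $J$ be the least positive integer with $b^J>rw^{r-1}$. There is a first $j\in[J]$ with $T(\rho^j)<b^jN'$. Taking $m=\rho^{j-1}$ in \eqref{eq:rec} gives $N'\le w^r(\rho/b)^j$. Let $\kappa=\max\{1,\rho/b^2\}=O(\theta^{-2})$. Since $b^J\le rw^{r-1}b$, we obtain $N'\le rw^{2r-1}b\kappa^J$, and hence
\[
N=O\bigl(w^{2r-1}z\kappa^J\bigr).
\]

It remains to check that $z\kappa^J=O(w)$. If $z\ge\sqrt w$, then $b\ge w^{1/3}$ and $J\le3r$. So $\kappa^J=O((w/z)^{0.6})$, which suffices as $z=O(w)$. If $z<\sqrt w$, then $\kappa=O(z^{2\gamma})$ and $b=\Theta(z^{1-\gamma})$. So $\kappa\le b^{1/(2r)}$ for large $n$, and $\kappa^J\le(rw^{r-1}b)^{1/(2r)}=O(\sqrt w)$, which again suffices.
\end{proof}

Let $\cF$ be a $D$-distance family with at least $\Pi$ members. Its distances are $2k+O(1)$, and $\Pi/k^{2r}\to\infty$. Apply Lemma~\ref{lem:decomp}. By Lemma~\ref{lem:spectral}, $\|p_a\|\to0$ for every $a$. So for all $a,b$ there are disjoint $P\in\cP_a$ and $Q\in\cP_b$, and therefore
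\[
2k+\lambda_a+\lambda_b+|K_a\sd K_b|\in D .
\]
Taking $a=b$ gives $\lambda_a\le0$. If $\lambda_a<0$, then $\cP_a$ is an $E'$-distance family of size $\Omega(\Pi)$, contrary to \eqref{eq:IH}. Hence every $\lambda_a$ is $0$.

If there are two indices $a\ne b$, it follows that $g$ is odd and $|K_a\sd K_b|=g$. So $|P\sd Q|\in E$ for all $P\in\cP_a$ and $Q\in\cP_b$. Thus the $\cP_a$ are disjoint, and their union is a $k$-uniform $E$-distance family. By (A), $(1-\veps)|\cF|\le(1+o(1))\Pi$. Since $\veps$ is arbitrary, Theorem~\ref{thm:cube} follows.

\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:cube} lets either $d$ or $t$ grow, but not both. The constant in Lemma~\ref{lem:ramsey} depends on $t$ and that in Lemma~\ref{lem:spectral} depends on $d$, and we have not been able to remove this restriction.

\begin{question}
Does \eqref{eq:star} hold for all homogeneous progressions of bounded length with $\max D=o(n^{1/3})$?
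\end{question}

Two values of $r$ are not fully settled by Theorem~\ref{thm:sharp}. For $r=2$ we do not know whether the ranges in part (i) are best possible. For $r=4$ the threshold is sharp, but we only prove a drop by a constant factor just above it. The sole obstacle to $f_D(n)=o(\Pi)$ is the configuration in \eqref{eq:fact}.

\begin{question}
Is there a flat family of $\Omega(k^4)$ sets on $O(k^2)$ elements such that distinct members meet in between $1$ and $4$ elements, and almost all pairs meet in exactly $1$ or $4$?
\end{question}

Finally, the condition $r=O(k^{2/5})$ in Theorem~\ref{thm:small} enters only through the construction. When $c_D=1$, it can be replaced by the existence of $(1-o(1))\binom nr/\binom kr$ subsets of $[n]$ of size $k$ that meet pairwise in fewer than $r$ elements.

\end{document}
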